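\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bc{\vskip3mm\begin{center}}
\def\ec{\end{center}\vskip3mm}
\def\ball{{\rm ball}}
\def\Cr{{\rm cr}}
\def\diam{{\rm diam}\,}
\def\dist{{\rm dist}}
\def\R{{\bf R}}
\def\AA{{\cal A}}

\title{The Willmore energy of knots in terms of necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bc
{\bf \S 1. Introduction}
\ec

This article determines, up to an absolute factor, the least Willmore energy of a torus of a given knot type. The problem comes from the last section of Taimanov's paper \cite{Ta}. There the first integrals $I_0,I_1,\dots$ of the modified Novikov--Veselov (mNV) flows are turned into knot invariants
$$
c_n(K)=\inf |I_n(\Sigma)|,
$$
where $\Sigma$ runs over the tori in $\R^3$ which bound a solid torus with core $K$. Up to normalisation, $c_0(K)$ is
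\be
W(K)=\inf W(\Sigma),\qquad W(\Sigma)=\int_\Sigma H^2\,d\sigma .
\tag{1.1}
\ee
The higher invariants were expected to behave like hyperbolic volumes.

The main conjecture of \cite{Ta}, the conformal invariance of the integrals, was proved by Grinevich and Schmidt (\cite{GS}). For the unknot $W=2\pi^2$ by the theorem of Marques and Neves (\cite{MN}). For other knots the published lower bounds that we know come from counting critical points of height functions. Langevin and Rosenberg obtained $W(K)\ge 8\pi$ (\cite{LR}). Kearton and Willmore obtained $W(K)\ge 4\pi b(K)$, where $b$ is the bridge number (\cite{W}, see also \cite{KM}). These bounds are the same for all two-bridge knots.

We show that $W(K)$ is governed by a discrete invariant. A {\it necklace} is a cyclic sequence of round balls, of arbitrary radii and with disjoint interiors, each tangent to the next. Its {\it thread} is the polygon through the centres. Maehara's {\it ball number} $\ball(K)$ is the least number of balls in a necklace with thread $K$ (\cite{Ma}). Our main result (Theorem 1) is that
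\be
c\cdot\ball(K)\le W(K)\le 4\pi\cdot\ball(K)
\tag{1.2}
\ee
for all knots, with an absolute constant $c>0$. So a chain of round spheres joined by catenoids is always optimal up to a bounded factor.

The proof also relates $W$ to the crossing number $\Cr(K)$ of a nontrivial knot (Theorem 2). We have
$$
c\cdot\Cr(K)^{3/4}\le W(K)\le 20\pi\cdot\Cr(K).
$$
The order on the left is attained by the $(p,p+1)$ torus knots, and the order on the right by {\it all} alternating knots. Moreover, $W$ dominates the arc index, the hyperbolic volume and the energy of every companion. The number of knots with $W\le w$ is exponential in $w$. By contrast, all the higher invariants $c_n$, $n\ge1$, vanish (Theorem 3). Thus the relation with volume anticipated in \cite{Ta} belongs to $c_0$.

Results of this kind are known for self-repulsive energies, such as the M\"obius energy of curves (\cite{FHW}), ropelength (\cite{BS}, \cite{Di}) and supercritical nonlocal energies of submanifolds (\cite{KSM}). The Willmore energy has no self-repulsion. A torus may have many almost coincident sheets, and a core drawn between them may be much more complicated than the energy suggests. This is the main difficulty in (1.2).

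In \S\S 3--4 we make the torus a normal surface in a triangulation built from $O(W)$ dyadic cubes. We use a version of Simon's monotonicity identity (\cite{Si}), the flatness of surfaces with small total curvature (\cite{To}, \cite{MS}, proved here in the form we need), the compression of dyadic trees familiar from mesh generation (\cite{BEG}), and Thurston's jiggling (\cite{Th1}). In \S 5 we find a simple core for a normal torus with arbitrarily many sheets. The parallelity bundles and annular simplifications used there, and the key theorem on triangulated solid tori, are due to Lackenby (\cite{L1}, \cite{L2}, \cite{L3}). Theorems 1 and 2 are proved in \S 6. In \S 7 we treat the higher integrals and pose two problems. We do not compute the constant $c$.

\bc
{\bf \S 2. Tori built from necklaces}
\ec

Surfaces are smooth, closed and embedded in $\R^3$, and isotopies are ambient isotopies of $S^3=\R^3\cup\infty$. A torus {\it has type $K$} if it bounds in $S^3$ a solid torus with core $K$. By the M\"obius invariance of $W$, it does not matter in (1.1) whether this solid torus contains $\infty$.

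The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. ``Bounded'' means bounded by such a constant, and $f\asymp g$ means $cg\le f\le Cg$. We write $B(y,r)$ for an open ball.

{\bf Proposition 1.}
{\sl $W(K)\le4\pi\,\ball(K)$, and $\ball(K\#K')\le\ball(K)+\ball(K')$.}

Proof. Near a point of tangency of two consecutive balls, their spheres are graphs $z=u_\pm(w)$ over the tangent plane, with $\pm u_\pm\ge0$ and $u_\pm=O(|w|^2)$. Let $\rho$ be small and put $t=\rho^3$. Let $\chi$ be a cutoff equal to $1$ for $|w|\le\rho$ and to $0$ for $|w|\ge2\rho$. Replace the graphs by
$$
z=(1-\chi)u_\pm\pm\chi\, t\,{\rm arcosh}(|w|/t),\qquad |w|\ge t .
$$
For $|w|\le\rho$ this is a catenoid. For $\rho\le|w|\le2\rho$ the curvature stays bounded as $\rho\to0$. If two nonconsecutive balls touch, separate them by replacing $u_+$ with $u_++\rho^2\chi$. A necklace of $N$ balls with thread $K$ thus gives a torus of type $K$ with energy $4\pi N+O(\rho^2)$.

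Within each ball the thread is an unknotted arc joining the two points of tangency. So its knot type is preserved by orientation-preserving M\"obius maps. Using such maps, make one ball of a necklace for $K$ the northern hemisphere of $S^3$ and one ball of a necklace for $K'$ the southern hemisphere. Arrange also that the two pairs of tangency points on the equator coincide. Deleting the hemispheres leaves a necklace for $K\#K'$. This proves the proposition.

\bc
{\bf \S 3. Smoothing of a torus}
\ec

Let $\Sigma$ be a torus with second fundamental form $A$. By the Gauss--Bonnet formula, the measure $\mu=|A|^2d\sigma$ has total mass $4W(\Sigma)$. Denote the intrinsic distance by $d$ and the intrinsic balls by $D(p,r)$.

A properly embedded surface $S$ in an open ball has two {\it sides}. They are given by a locally constant function $\chi_S=\pm1$ on the complement of $S$ which changes sign across $S$. This function is unique up to sign.

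{\bf Lemma 1.}
{\sl For every small $\delta>0$ there is $\varepsilon>0$ with the following property. Let $p\in\Sigma$ and $\mu(B(p,100r))\le\varepsilon$. Then

(a) $|x-x'|\ge(1-\delta)\,d(x,x')$ for $x,x'\in D(p,10r)$;

(b) $S(p,r)=D(p,10r)\cap B(p,8r)$ is properly embedded in $B(p,8r)$ and lies in the $\delta r$-neighbourhood of a plane through $p$;

(c) the two caps of $B(p,8r)$ outside this neighbourhood lie on opposite sides of $S(p,r)$.}

Proof. Suppose that $\mu(D(q,t))\le\varepsilon$. Write $d=d(q,\cdot)$, and let $a(t)$ be the area of $D(q,t)$. In geodesic polar coordinates the area density satisfies $J''=-K_\Sigma J$ up to the cut locus, where $K_\Sigma$ is the Gaussian curvature. Hence $J(\tau)\le\tau+\tau\int_0^\tau|K_\Sigma|J$. Integration over the directions and over $\tau$ gives
\be
a(t)\le(\pi+\varepsilon)t^2 .
\tag{3.1}
\ee

Put $Q=d-(x-q)\cdot\nabla d$. Then $Q\ge d-|x-q|\ge0$, and the normal part of $x-q$ has square at most $d^2-(d-Q)^2\le2dQ$. Apply the first variation formula to the field
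$$
\left(\max(d,\tau)^{-2}-t^{-2}\right)_+(x-q).
$$
Its tangential divergence is $2\tau^{-2}-2t^{-2}$ for $d<\tau$, and $2Qd^{-3}-2t^{-2}$ for $\tau<d<t$. Its product with the mean curvature vector is at most $Qd^{-3}+|A|^2$ in absolute value. Letting $\tau\to0$, we obtain
$$
2\pi+\int_{D(q,t)}Qd^{-3}\,d\sigma\le 2a(t)t^{-2}+\varepsilon .
$$
Together with (3.1) this gives
\be
a(t)\ge3t^2,\qquad \int_{D(q,t)}(d-|x-q|)\,d^{-3}\,d\sigma\le3\varepsilon .
\tag{3.2}
\ee

Suppose now that $d(q,x')=t/2$ and $|x'-q|=(1-\beta)t/2$. On $D(x',\beta t/8)$ the function $d-|x-q|$ is at least $\beta t/4$. By the first inequality of (3.2), this ball has area at least $3\beta^2t^2/64$. The second inequality then gives $\beta\le7\varepsilon^{1/3}$. This proves (a), and hence $S(p,r)$ is properly embedded.

The same estimate shows that a shortest geodesic between points of $D(p,20r)$ and $D(p,10r)$ passes within $\beta'r$ of every point of its chord, where $\beta'=C\varepsilon^{1/6}$. Consider a tetrahedron with one vertex at $p$ and the others in $D(p,10r)$. Applying the last remark three times, we see that it lies within $3\beta'r$ of $D(p,30r)$. By (3.1) and (3.2), $D(p,30r)$ is covered by $C\beta'^{-2}$ balls of radius $\beta'r$. So the tetrahedron has volume at most $C\beta'r^3$. Choose its vertices successively, each farthest from the affine span of the preceding ones. The three heights are nonincreasing, so the last is at most $C\beta'^{1/3}r$. This proves (b).

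We prove (c) for the radii $r_k=2^{-k}r$ by descending induction. For large $k$ it follows from the smoothness of $\Sigma$. If it holds for $r_{k+1}$, then $S(p,r_{k+1})$ meets every segment joining its two caps. Hence the planes in (b) for $r_k$ and $r_{k+1}$ make an angle at most $C\delta$. Let $\nu$ be the unit normal of the second plane. The points $p\pm r_{k+1}\nu$ then lie in opposite caps at both scales. By (a), $S(p,r_k)\cap B(p,8r_{k+1})=S(p,r_{k+1})$. So these points lie on opposite sides of $S(p,r_k)$. This proves the lemma.

Next we smooth every sheet by the same order-preserving operation. Sheets then cannot collide, however close they are.

{\bf Lemma 2.}
{\sl For every $\delta'>0$ there is $\varepsilon>0$ with the following property. Let $s$ be a positive $1$-Lipschitz function on $\R^3$ such that $\mu(B(y,s(y)))\le\varepsilon$ for all $y$. Then $\Sigma$ is isotopic to a torus on which $|A|\le\delta'/s$.}

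Proof. Take $\delta$ small and $\varepsilon$ as in Lemma 1. Regularising $s$, we find a smooth function $r$ with $cs\le r\le s/200$, $|\nabla r|\le1/100$ and $r|\nabla^2r|\le1$. For $y\in\R^3$ and $0<t\le1$ put $\rho=t\,r(y)$.

Call points $p,p'$ of $\Sigma\cap B(y,2\rho)$ equivalent if $d(p,p')<10\rho$. By Lemma 1(a) this implies $d(p,p')<4.5\rho$, so the relation is transitive. Its finitely many classes, the {\it sheets}, have the form $S=S(p,\rho)\cap B(y,2\rho)$. Fix a smooth radial probability density $\varphi$ which is positive exactly on the open unit ball. Put
$$
F_S(y,t)=\int\chi_S(y+\rho w)\,\varphi(w)\,dw,
$$
and let $\Sigma_t$ be the set of $y$ at which some $F_S(y,t)$ vanishes. By Lemma 1(a), for $(y',t')$ near $(y,t)$ the sheets at $(y,t)$ and at $(y',t')$ have the same traces on $B(y',\rho')$. So locally $\Sigma_t$ is the union of the zero sets of finitely many smooth functions $F_S$.

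{\it Two of these functions cannot vanish at the same point.} Let different sheets $S\ni p$ and $S'\ni p'$ meet $B=B(y,\rho)$. Any two points of $S$ are joined by a geodesic of length less than $4.5\rho$. It lies in $B(p',6.25\rho)$. It misses $S(p',\rho)$, since otherwise one of its ends would be equivalent to $p'$. Hence $\chi_{S'}$ is constant on $S$, and likewise $\chi_S$ is constant on $S'$. Choose the signs so that $\chi_{S'}=-1$ on $S$ and $\chi_S=1$ on $S'$. The set $\{\chi_S=-1,\ \chi_{S'}=1\}$ is then open and closed in $B$ and misses $S$, so it is empty. Thus $\chi_S\ge\chi_{S'}$ in $B$, with strict inequality along one side of $S$. Therefore $F_S>F_{S'}$.

{\it The zero sets are smooth and almost flat.} Let $F_S(y,t)=0$, and let $\nu$ be the unit normal of the plane of $S(p,\rho)$. By Lemma 1(c), $y$ lies within $\delta\rho$ of this plane. So $\chi_S(x)$ agrees with ${\rm sign}((x-y)\cdot\nu)$, up to an overall sign, outside a slab of width $4\delta\rho$. Using this sign function in place of $\chi_S$ gives the function
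$$
F^0(y')=G\big((y'-y)\cdot\nu/\rho(y')\big),
$$
where $G$ is a fixed odd function with $G'(0)>0$. Differentiating the kernel, we see that $\rho^k|\nabla^k(F_S-F^0)|\le C\delta$ at $y$ for $k=1,2$. Also, at $y$,
$$
\nabla F^0=G'(0)\nu/\rho,\qquad
\nabla^2F^0=G'(0)\big(\nu\otimes\nabla\rho^{-1}+\nabla\rho^{-1}\otimes\nu\big).
$$
Hence $\nabla F_S\ne0$, the normal of $\Sigma_t$ is within $C\delta$ of $\pm\nu$, and $|A|\le C\delta/\rho$ on $\Sigma_t$.

Thus the $\Sigma_t$ form a smooth family of compact embedded surfaces, and they are all isotopic. For small $t$ only one sheet occurs near any point. Along each normal segment of a tubular neighbourhood of $\Sigma$, the function $F_S$ then passes from $-1$ to $1$ with positive derivative at each zero. So $\Sigma_t$ is a normal graph over $\Sigma$. The surface $\Sigma_1$ is the required torus. This proves the lemma.

For a finite set $X\subset\R^3$ with at least two points, let $\ell(y)$ be the distance from $y$ to its second nearest point of $X$. This function is positive and $1$-Lipschitz.

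{\bf Proposition 2.}
{\sl For every $\delta>0$ there is $C(\delta)$ such that every torus $\Sigma$ is isotopic to a torus on which $|A|\le\delta/\ell$, for some set $X$ of at most $C(\delta)W(\Sigma)$ points.}

Proof. Take $\varepsilon<1$ from Lemma 2 for $\delta'=\delta/5$. Put $s_0(y)=\sup\{r:\mu(B(y,r))\le\varepsilon\}$. Each closed ball $\bar B(y,s_0(y))$ has mass at least $\varepsilon$. Select disjoint balls of this family one at a time, each with radius at most twice the infimum of the radii still available. The process stops after at most $4W(\Sigma)/\varepsilon$ steps. Let $X$ consist of the centre and one boundary point of each selected ball.

The first selected ball which meets $\bar B(y,s_0(y))$ has radius at most $2s_0(y)$. Hence $\ell\le5s_0$, and Lemma 2 applies with $s=\ell/5$. This proves the proposition.

\bc
{\bf \S 4. Shortening of necks and normal position}
\ec

A mesh of size $\ell$ has about $\int\ell^{-3}dy$ cells. This number is not controlled by $|X|$, because groups of points of $X$ may be surrounded by very long empty shells. We now shorten these shells.

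{\bf Lemma 3.}
{\sl Let $\Omega$ be $\R^3$ or $\R^3\setminus\{0\}$. Let $\Sigma_j$ be closed embedded surfaces whose second fundamental forms tend to zero uniformly on compact subsets of $\Omega$. If $p_j,q_j\in\Sigma_j$ converge in $\Omega$, then the angle between the tangent planes at $p_j$ and $q_j$ tends to zero.}

Proof. Pass to a subsequence along which the affine tangent planes converge to $\Pi$ and $\Pi'$. Any point of $\Pi\cap\Omega$ is joined to $\lim p_j$ by an arc in $\Pi\cap\Omega$. Over a neighbourhood of this arc, $\Sigma_j$ contains graphs converging to $\Pi$ in $C^1$. The same holds for $\Pi'$. If the planes were not parallel, they would cross at a point of $\Omega$, and $\Sigma_j$ would intersect itself. This proves the lemma.

{\bf Lemma 4.}
{\sl There are absolute constants $\delta_0\le1/2$ and $\Lambda\ge8$ with the following property. Let $|A|\le\delta_0/|y|$ on $\Sigma\cap\{a\le|y|\le b\}$, where $b\ge\Lambda a$. Then $\Sigma$ is isotopic to a surface which

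1) coincides with $\Sigma$ outside $B(0,b)$;

2) coincides in $B(0,b/\Lambda)$ with the image of $\Sigma\cap B(0,a)$ under an orientation-preserving similarity of these balls;

3) satisfies $|A|\le C/b$ in the shell $b/\Lambda\le|y|\le b$.}

Proof. Put $\theta=1/100$, and let $\eta$ be a small absolute constant. By Lemma 3 we can fix $\delta_0$ and $k\ge4$ so that, for $ka\le\rho\le b/k$, the tangent planes in the shell $\rho/4\le|y|\le4\rho$ make angles less than $\eta$ with each other. Put $\Lambda=2k^2/\theta$, rescale so that $b=k$, and put $a'=ka\le\theta/2$.

{\it Untwisting.} The function $|y|^2$ has positive definite Hessian on $\Sigma$ in the shell. So if $\Sigma$ meets one sphere $|y|=\rho$ there, it meets all the larger ones. Choose a normal vector on each sphere $|y|=2^{-j}\ge a'$ which $\Sigma$ meets, and interpolate. This gives rotations $R(\rho)$, equal to the identity for $\rho\ge1$ and constant for $\rho\le a'$, with $\rho|R'|+\rho^2|R''|\le C\eta$. The map $y\mapsto R(|y|)y$ brings all tangent planes in $a'\le|y|\le1$ within an angle $C\eta$ of one plane.

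Apply this map. In suitable coordinates $y=(w,z)\in\R^2\times\R$, the surface in this shell is now locally a graph $z=u(w)$ with $|\nabla u|\le\theta$, and $|A|\le C/|y|$. Paths in the $w$-plane lift to $\Sigma$ as long as the lift stays in the shell.

{\it Lids.} Every point $(0,z)\in\Sigma$ with $2a'\le|z|\le1/2$ lies on a graph $z=u_i(w)$ over the disc $|w|\le1/2$, obtained by lifting the radii. Call these finitely many graphs upper or lower {\it lids}, according to the sign of $u_i(0)$. Let $\Sigma_0$ be the part of $\Sigma$ in the cylinder $|w|,|z|\le1/4$ which does not belong to the lids.

Suppose that a point of $\Sigma$ in this cylinder satisfies $|z|>2a'+\theta|w|$, or lies above an upper lid or below a lower one. Then the segment from $w$ to $0$ lifts without meeting $B(0,a')$, so the point lies on a lid. Hence $\Sigma_0$ lies between the upper and the lower lids, and
\be
|z|\le2a'+\theta|w|\quad\mbox{on }\Sigma_0 .
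\tag{4.1}
\ee
Over the annulus $2a'\le|w|\le1/4$, the surface $\Sigma_0$ is a finite covering. Its fibres are ordered by height, so it is a union of graphs $v_1<\dots<v_m$.

{\it Moving the lids.} Take a cutoff $\chi(y)$ equal to $1$ on $B(0,1/8)$, supported in $B(0,1/4)$, and with $|\nabla\chi|\le10$. Put $c_i=u_i(0)\pm2\theta$, with the sign of $u_i(0)$. For $0\le\tau\le1$ replace the $i$-th lid by
$$
z=(1-\tau\chi(y))\,u_i(w)+\tau\chi(y)\,c_i .
$$
Since $3\theta/2\le|c_i-u_i|\le5\theta/2$, this is again a graph. The right-hand sides are ordered in the same way as the $u_i$. Upper lids move up and lower lids move down. So this is an isotopy. For $\tau=1$ the lids have bounded curvature, and in $B(0,1/8)$ they are horizontal planes at heights $|z|\ge2\theta$.

{\it Expanding the centre.} Take a cutoff $\psi(w)$ equal to $1$ near the disc $|w|\le1/32$ and to $0$ for $|w|\ge1/16$. For $1\le\lambda\le\theta/(2a')$ replace $\Sigma_0$ by $\lambda\Sigma_0$ over this disc, and outside it by the graphs
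$$
(1-\psi(w))\,v_j(w)+\psi(w)\,\lambda v_j(w/\lambda).
$$
These graphs are ordered. By (4.1), the part which moves stays in $B(0,1/8)\cap\{|z|<2\theta\}$, away from the lids. So this too is an isotopy.

For the last value of $\lambda$ we have $\lambda a=b/\Lambda$, which gives 1) and 2). The estimate $|A|\le C/|y|$ is invariant under scaling, and both interpolations take place where $|y|\asymp1$. This gives 3) and proves the lemma.

{\bf Proposition 3.}
{\sl Every torus $\Sigma$ is isotopic to a torus $\Sigma'$ for which there are a cube $Q_0$ of side $6R$ and a positive $1$-Lipschitz function $s$ on $\R^3$ with the following properties. The torus $\Sigma'$ lies in the closed concentric ball of radius $2R$, and}
$$
|A|\le C/s\ \mbox{ on }\Sigma',\qquad s\asymp R\ \mbox{ on }\partial Q_0,\qquad \int_{Q_0}s^{-3}dy\le CW(\Sigma).
$$

Proof. Apply Proposition 2 with $\delta=\delta_0/2$. Put $R=\diam X$, and centre $Q_0$ at a point $x_1\in X$. At the point of the torus farthest from $x_1$ we have $|A|\ge1/|y-x_1|$ and $\ell\ge|y-x_1|-R$. So the torus lies in $\bar B(x_1,2R)$. Also $\ell\le7R$ on $Q_0$ and $\ell\ge2R$ on $\partial Q_0$.

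Call a proper subset $Y\subset X$ a {\it cluster} if $|Y|\ge2$ and $\dist(Y,X\setminus Y)\ge6\Lambda\,\diam Y$. Choose $x_Y\in Y$, and consider the shell
$$
P_Y=\{2\,\diam Y\le|y-x_Y|\le\dist(Y,X\setminus Y)/3\}.
$$
Two clusters are either disjoint or nested, so there are fewer than $|X|$ of them. In the first case the outer balls of their shells are disjoint. In the second case the shell of the smaller cluster lies inside the inner ball of the larger. On $P_Y$ the function $\ell$ is within a factor $2$ of $|y-x_Y|$, so Lemma 4 applies to each shell.

We claim that
\be
\int_{Q_0\setminus\bigcup P_Y}\ell^{-3}dy\le C|X| .
\tag{4.2}
\ee
Let $y$ belong to the domain of integration, and write $\ell=\ell(y)$. The set $Y=X\cap\bar B(y,8\ell)$ has diameter at least $\ell/\Lambda$. Otherwise $Y\ne X$, and $Y$ would be a cluster with $y\in P_Y$. Take $u,v\in Y$ with $|u-v|=4\rho\ge\ell/\Lambda$.

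Order $X$ so that each $x_i$ is farthest from its predecessors. Let $r_i$ be its distance from them, with $r_1=\infty$. Every point of $X$ is within $\rho$ of some $x_i$ with $r_i>\rho$. Applying this to $u$ and $v$ gives two different points of $X$. The later of them satisfies $\rho<r_i\le6\rho$. Thus $\ell\asymp r_i$ and $|y-x_i|\le Cr_i$ for some $i\ge2$. Each $i$ therefore contributes at most $C$ to the integral, which proves (4.2).

Now apply Lemma 4 to all the shells, one after another. Its hypothesis is preserved by similarities. Each component of the complement of the shells is moved by a similarity. Define $s$ on it by transporting $\ell$, multiplied by the ratio of the similarity. This preserves $|A|\ell$ and $\int\ell^{-3}dy$. Extend $s$ over each shortened shell as a $C$-Lipschitz function comparable with the distance to the centre. Each shortened shell contributes at most $C$ to $\int s^{-3}dy$. Dividing $s$ by a constant, we obtain the proposition.

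Fix a small $\kappa>0$. Starting with $Q_0$, divide a cube into eight as long as its side exceeds $\kappa$ times the value of $s$ at its centre. The final cubes have sides between $\kappa s/3$ and $\kappa s$, and the sides of touching cubes differ by a factor of at most $2$. Subdivide every edge at the vertices lying on it. Cone each minimal square face from its centre, and then each cube from its centre. Finally, cone $\partial Q_0$ from $\infty$.

This gives a triangulation $T$ of $S^3$. Inside $Q_0$ the stars of its vertices have finitely many shapes up to similarity, and the list of shapes does not depend on $\kappa$.

Recall that a surface is {\it normal} if it meets each tetrahedron in discs, each of which can be carried to a plane section missing the vertices by an isotopy preserving the faces. Its {\it weight} is the number of its intersections with the edges.

{\bf Proposition 4.}
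{\sl For a suitable absolute constant $\kappa$, the torus $\Sigma$ is isotopic to a normal surface in $T$. The triangulation $T$ has $n\le CW(\Sigma)$ tetrahedra. Every vertex has bounded valence, and a bounded number of tetrahedra meet $\partial Q_0$.}

Proof. Once $\kappa$ is fixed, the assertions about $T$ follow from Proposition 3. Let $h(v)$ be the side of a cube containing the vertex $v$. There is $\beta>0$ such that moving each interior vertex by at most $\beta h(v)$ gives a triangulation with uniformly nondegenerate tetrahedra.

Given $\eta>0$, Lemma 3 allows us to choose $\kappa$ so that, within distance $100h(v)$ of $v$, all normals of $\Sigma'$ are within $\eta$ of $\pm\nu_v$, for some unit vector $\nu_v$. Move the vertices one at a time. Put $v$ off $\Sigma'$ and so that
$$
|(v-v')\cdot\nu_v|\ge\beta'h(v)
$$
for every neighbour $v'$ already placed. This excludes a bounded number of slabs, so it is possible for an absolute $\beta'>0$. We take $\eta$ much smaller than $\beta'$.

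Near a tetrahedron $\Delta$, the surface consists of graphs $z=u(w)$ of slope at most $C\eta$, and the edges of $\Delta$ have slope at least $c\beta'$. Interpolate linearly between $z-u$ and the affine function with the same values at the vertices. These functions do not vanish at the vertices, and they have no critical points on any face of positive dimension. So their zero sets in $\Delta$ are isotopic by an isotopy preserving the faces. Hence $\Sigma'$ is normal. Moving the vertices back proves the proposition.

\bc
{\bf \S 5. The core of a normal torus}
\ec

Call a polyhedron {\it economical} if it is a union of affine simplices, each lying in a tetrahedron of $T$, with a bounded number in each tetrahedron. A normal torus need not be economical. Nevertheless we have

{\bf Proposition 5.}
{\sl Let a normal torus in $T$ have nontrivial type $K$. Then there are disjoint knotted polygons $K_1,\dots,K_m$ in $Q_0$, whose union is economical, such that $K=K_1\#\dots\#K_m$ for suitable orientations.}

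We use three known facts.

(N) Let $E$ be an irreducible manifold bounded by a normal surface of $T$. A torus which is incompressible in $E$ is isotopic in $E$ to a normal torus of no greater weight. This is Haken's normalisation with $\partial E$ as a barrier (\cite{JR}, \S 3).

(A) An essential annulus in the exterior of a nontrivial knot is of one of two kinds. Either it is meridional and cuts the exterior into the exteriors of two nontrivial summands. Or it is a cabling annulus, and then each of its boundary circles meets a meridian once (\cite{BZ}, Chapter 15).

(L) Every triangulated solid torus has a core which misses the edges and meets each tetrahedron in at most $18$ arcs. These arcs are simultaneously parallel to arcs in the boundary of the tetrahedron, each of which meets each face in at most one straight segment (\cite{L2}, Theorem 1.2). In particular, the core may be taken to be a polygon with a bounded number of edges in each tetrahedron.

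{\bf Lemma 5.}
{\sl Let $Y\subset S^3$ be a compact irreducible manifold bounded by a torus. Let $\AA$ be a properly embedded annulus whose boundary circles bound discs $D_1,D_2\subset\partial Y$.

If the discs are disjoint, then $\AA$ cuts off a ball bounded by $\AA\cup D_1\cup D_2$, which we call a $2$-handle.

If $D_1\subset D_2$, then $\AA$ cuts off a piece $Z$ with $Z\cap\partial Y=\overline{D_2\setminus D_1}$. The manifold $Y$ can be isotoped within itself onto $\overline{Y\setminus Z}$, and the core of $\AA$ generates $H_1(Z)$.}

Proof. The first case follows from irreducibility. In the second case the torus $\AA\cup\overline{D_2\setminus D_1}$ bounds a region $Z\subset Y$. Push the disc $D_1\cup\AA$ into $\overline{Y\setminus Z}$, keeping its boundary fixed. It then cuts off from $Y$ a ball, which is $Z$ with a $2$-handle attached along $\AA$. The complement of this ball is isotopic both to $Y$ and to $\overline{Y\setminus Z}$. This proves the lemma.

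Proof of Proposition 5. Take a normal torus $\Sigma$ of type $K$ of least weight. Let $V$ be the solid torus which it bounds, and let $E=\overline{S^3\setminus V}$. It suffices to find the polygons in $S^3$. Indeed, only a bounded number of tetrahedra meet $\partial Q_0$, so the polygons can afterwards be pushed into $Q_0$ and remain economical.

{\it Walls.} Straighten the normal discs so that each consists of one or two flat triangles. They cut the tetrahedra into {\it cells}. Call a cell a {\it slab} if it lies between two normal discs of the same type. A tetrahedron contains at most six other cells. Each cell has a bounded number of flat faces and meets a bounded number of cells. So $T$ has a linear subdivision in which every cell is a subcomplex with a bounded number of simplices. Regular neighbourhoods will be taken in its second derived subdivision.

Let $G$ be a regular neighbourhood in $E$ of the union of those cells of $E$ which are not slabs. It is economical. Put $P=\overline{E\setminus G}$. The slabs are fibred by intervals joining their two normal discs, and the other cells of $E$ meet a slab in unions of fibres. Hence $P$ is an $I$-bundle. The set $G\cap P$ consists of disjoint fibred annuli, which are properly embedded in $E$ and miss the edges of $T$. We call them {\it walls}.

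A {\it block} is a union $Y$ of components of $G$ and $P$ which is the exterior of a nontrivial knot. For instance, $E$ is a block. Consider a wall $\AA$ which is properly embedded in a block $Y$. Since $\partial Y$ is incompressible, the circles of $\partial\AA$ are both inessential or both essential in $\partial Y$. By Lemma 5 and (A), one of the following holds:

1) $\AA$ cuts off a $2$-handle;

2) $\AA$ cuts off a piece $Z$ whose removal leaves a block isotopic to $Y$ within $Y$ (either $\partial\AA$ bounds nested discs, or $\AA$ is parallel to the boundary);

3) $\AA$ cuts $Y$ into two blocks, the exteriors of two summands, and the core of $\AA$ is a meridian of both;

4) $\AA$ is a cabling annulus.

Suppose that all properly embedded walls of $Y$ are of the first kind. Their $2$-handles are nested or disjoint. Removing the maximal ones leaves a single component of $G$ or of $P$. It cannot be a component of $P$. Otherwise $Y$ would be an $I$-bundle in $S^3$ bounded by one torus, and hence a solid torus. So in this situation
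\be
Y=G_Y\cup(\mbox{disjoint $2$-handles}),
\tag{5.1}
\ee
where $G_Y$ is a component of $G$. In particular, the complement of some disjoint open discs in $\partial Y$ is a subcomplex of $G_Y$.

{\it Case 1: $E$ has a wall of the fourth kind.} A boundary circle of this wall is economical and meets a meridian once. So it is isotopic in $V$ to $K$.

{\it Case 2: $E$ has a wall of the third kind.} Cut along it, and continue to cut along walls of the second and third kinds as long as possible, discarding the pieces $Z$. We end with blocks $Y_1,\dots,Y_m$, with disjoint interiors, whose knots have sum $K$.

At every stage the boundary of each block contains a meridional wall. Indeed, if such a wall is discarded together with $Z$, then the wall cutting off $Z$ is meridional and takes its place. Since walls are disjoint, no wall of the fourth kind occurs in these blocks. So (5.1) holds for every $Y_i$.

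Let $\gamma$ be a boundary circle of a meridional wall in $\partial Y_i$. Cut $\partial Y_i$ along $\gamma$, and remove the open discs belonging to the $2$-handles. The result is a connected subcomplex. Take a simple edge path in it which joins the two copies of $\gamma$ and otherwise misses them, and close it up along $\gamma$. We obtain a simple closed polygon $K_i\subset G_{Y_i}$ with intersection number $\pm1$ with the meridian. It is isotopic to the core of $\overline{S^3\setminus Y_i}$. The $G_{Y_i}$ are different components of $G$. So the $K_i$ are disjoint and their union is economical.

{\it Case 3: $E$ has no walls of the third or fourth kind.} We first show that it has none of the second kind either. Let $\AA$ cut off a piece $Z$. If $Z$ contained no component of $G$, it would be a component of $P$ with one wall and with $Z\cap\Sigma$ an annulus. So it would be the twisted $I$-bundle over a M\"obius band. This is impossible, because the core of $\AA$ generates $H_1(Z)$.

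Hence $Z$ contains a component of $G$, and therefore a point where $\Sigma$ meets an edge of $T$. Since $\AA$ misses the edges, the boundary of $\overline{E\setminus Z}$ has smaller weight than $\Sigma$. By (N), this contradicts the choice of $\Sigma$.

Thus (5.1) holds for $E$ itself. The surface $\Sigma_0=\Sigma\cap G_E$ is economical, and $\Sigma\setminus\Sigma_0$ is a union of open discs.

We now turn to $V$. Call a cell of $V$ {\it thick} if it is not a slab or if it meets $\Sigma_0$. Each tetrahedron contains a bounded number of thick cells. Let $G'$ be a regular neighbourhood of their union in $V$. As before, $G'$ is economical and its frontier in $V$ consists of annuli. The boundary circles of these annuli lie in the discs $\Sigma\setminus\Sigma_0$, so Lemma 5 applies to them.

Discard the pieces $Z$ cut off by annuli with nested discs, as long as possible. Each such step replaces a disc disjoint from $\Sigma_0$ by another disc, so Lemma 5 continues to apply. We end with a solid torus $V_1$ isotopic to $V$, in which all the remaining annuli cut off $2$-handles. These handles miss $\Sigma_0$. Therefore
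$$
V_1=G_1\cup(\mbox{disjoint $2$-handles}),
$$
where $G_1$ is the component of $G'$ containing $\Sigma_0$.

Triangulate $V_1$ abstractly as follows. Keep the triangulation of $G_1$. For a $2$-handle with attaching annulus $\AA$, cone the two circles of $\partial\AA$ from new vertices $v_\pm$. Then cone the resulting sphere from a new vertex $o$. The path $J=v_-ov_+$ is a cocore of the handle.

Take a core of $V_1$ given by (L). It misses the edges, so it misses a thin neighbourhood of each $J$. Removing this neighbourhood from the handle leaves a collar attached to $G_1$ along $\AA$. In this collar each truncated tetrahedron lies over a triangle or a boundary edge of $\AA$, at most one over each. Absorb the collars into $G_1$, simplex by simplex. The core then lies in $G_1$ and still has a bounded number of edges in each simplex. So it is an economical polygon of type $K$.

This proves the proposition.

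\bc
{\bf \S 6. The energy of a knot and other knot invariants}
\ec

{\bf Lemma 6.}
{\sl An economical polygonal knot $K$ in $Q_0$ with $k$ edges has $\ball(K)\le Ck$.}

Proof. Perturb the polygon so that it misses the edges of $T$ and is transverse to the faces. In each face choose standard positions for the points of intersection, equally spaced on a segment from the barycentre towards a vertex. Move the points to these positions along generic straight paths, by inserting a braid on one side of the face and its inverse on the other. This adds a bounded number of edges at each point.

Polygonal tangles in a given tetrahedron, with a bounded number of edges and given ends, form a semialgebraic set. So they fall into finitely many isotopy classes. There are also only finitely many shapes of tetrahedra. For each class fix a smooth model which is straight and orthogonal to the faces near its ends. Replace every tangle by its model.

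By finiteness, the resulting smooth curve has the following property for a function $r=cs$ which is $1/100$-Lipschitz. For each point $x$ of the curve, its intersection with $B(x,10r(x))$ is a single arc whose tangent varies by less than $1/100$. Moreover, the integral of $1/r$ along the curve is at most $Ck$.

Fix $x_0$ on the curve and $0<\lambda\le1$. Define $x_{j+1}$ as the point just ahead of $x_j$ with
$$
|x_{j+1}-x_j|=\lambda\big(r(x_j)+r(x_{j+1})\big).
$$
These points depend continuously on $\lambda$. For $\lambda=1$ they complete at least one circuit in some number $N\le Ck$ of steps. As $\lambda\to0$, the distance travelled in $N$ steps tends to zero. So for some $\lambda$ the point $x_N$ returns to $x_0$ after exactly one circuit.

Consecutive balls $\bar B(x_j,\lambda r(x_j))$ are tangent. If any two of these balls meet, their centres lie on one almost straight arc, and so they are consecutive. The thread is inscribed in these arcs and is isotopic to $K$. This proves the lemma.

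{\bf Theorem 1.}
{\sl There is an absolute constant $c>0$ such that for every knot $K$}
$$
c\cdot\ball(K)\le W(K)\le4\pi\cdot\ball(K).
$$

Proof of Theorem 1.

The upper bound is Proposition 1. For the unknot the lower bound is clear, since its ball number is $3$ and $W\ge4\pi$. Let $\Sigma$ be a torus of nontrivial type $K$. By Propositions 4 and 5, $K=K_1\#\dots\#K_m$, where $K_i$ is an economical polygon with $k_i$ edges and
\be
k_1+\dots+k_m\le Cn\le CW(\Sigma).
\tag{6.1}
\ee
By Proposition 1 and Lemma 6,
$$
\ball(K)\le\sum\ball(K_i)\le C\sum k_i\le CW(\Sigma).
$$
This proves the theorem.

Recall that the {\it arc index} $\alpha(K)$ is half the least number of segments in a {\it rectangular diagram} of $K$. Such a diagram consists of horizontal and vertical segments, and the vertical ones always pass over.

{\bf Theorem 2.}
{\sl Let $K$ be a nontrivial knot. Then

1) $c\cdot\Cr(K)^{3/4}\le W(K)\le20\pi\cdot\Cr(K)$;

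2) $W(K)\ge c\,\alpha(K)$, and hence $W(K)\asymp\Cr(K)$ for alternating knots;

3) $W(K)\ge c\,{\rm Vol}(S^3\setminus K)$ if $K$ is hyperbolic;

4) $W(K)\ge c\,W(L)$ if $K$ is a satellite with companion $L$.

Moreover, for large $w$ the number of knots with $W(K)\le w$ lies between $e^{cw}$ and $e^{Cw}$.}

Proof of Theorem 2.

We keep the notation of (6.1).

1) The upper bound follows from Proposition 1 and the inequality $\ball(K)\le5\,\Cr(K)$ of Ram\'{\i}rez Alfons\'{\i}n and Rasskin (\cite{RR}). For the lower bound we use an argument of Freedman and He (\cite{FH}). Project an economical polygon with $k$ edges in a random direction. Edges in equal or touching cubes give at most $Ck$ crossings.

Cubes of sides $h,h'$ which do not touch are at a distance $D\ge\max(h,h')/2$. Two edges in them cross with probability at most $Chh'/D^2$. Let $f$ equal $h^{-2}$ on each cube of side $h$ containing an edge, and $0$ elsewhere. By the Hardy--Littlewood--Sobolev inequality, the expected number of crossings is at most
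$$
Ck+C\iint\frac{f(x)f(x')}{|x-x'|^2}\,dx\,dx'\le Ck+C\|f\|_{L^{3/2}}^2\le Ck^{4/3}.
$$
Hence $\Cr(K)\le\sum\Cr(K_i)\le CW(\Sigma)^{4/3}$.

2) The arc index is subadditive (\cite{Cro}), and it equals $\Cr(K)+2$ for alternating knots (\cite{MB}, \cite{BP}). So it suffices to prove $\alpha(K)\le Ck$ for an economical polygon $K$ with $k$ edges. We take its vertices in general position.

Consider a braid in which any two strands cross at most once and all crossings have the same sign. It has a rectangular diagram with three segments per strand. To see this, place all the final columns to the right of the initial ones. Let each strand run up, right and up again, the rightmost strand turning first. A left--right reflection gives the other sign. Consequently, for flat ribbons of parallel strands, a half twist, a crossing of two ribbons or a turn costs a bounded number of segments per strand.

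Take a cube containing $Q_0$ and twice as large, in a uniformly random position. Repeatedly divide into eight every cube which meets $K$ and whose side exceeds $s/10$ at its centre. Let ${\cal Q}$ be the family of all cubes which appear, at all levels. A cube of ${\cal Q}$ meeting an edge $e$ has side $h\ge c|e|$. The grid of side $h$ meets $e$ in at most $3|e|/h$ points on average. Summing over the dyadic values of $h$, we find a generic position for which
\be
\sum_{Q\in{\cal Q}}\#(K\cap\partial Q)\le Ck .
\tag{6.2}
\ee

To each $Q\in{\cal Q}$ we attach a tangle $t(Q)$. On each face of $Q$, slide the ends of $K\cap Q$ along straight lines onto a central segment of the face, preserving their order in the first coordinate of the face. Then map $Q$ to a box by an orientation-preserving homeomorphism which lines up the six segments along the top. This homeomorphism is fixed once and for all, up to scaling and translation. Let $\alpha(Q)$ be the least number of segments in a rectangular diagram of $t(Q)$.

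If $Q$ is undivided, then $K\cap Q$ has a bounded number of edges. So $\alpha(Q)\le C$, and $\alpha(Q)=0$ if $Q$ misses $K$.

If $Q$ is divided, draw the boxes of its eight parts $Q'$ side by side. The rest of $t(Q)$ consists of flat ribbons. There is one ribbon for each of the twelve inner squares, since the slidings on the two sides of a square cancel. For each face of $Q$, four ribbons come from its quarters and are shuffled into one. In this shuffle the strands from the two upper quarters pass over those from the two lower ones, so it is a braid of the kind considered above.

The embedding of the ribbons does not depend on $K$ or $Q$. So they have a fixed diagram with a bounded number of turns, crossings, half twists and shuffles. Therefore
$$
\alpha(Q)\le\sum_{Q'}\big(\alpha(Q')+C\,\#(K\cap\partial Q')\big).
$$
Summing over the divided cubes and using (6.2), we obtain $\alpha(K)\le Ck$.

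3) A hyperbolic knot is prime, so $m=1$. The polygon $K_1$ is a subcomplex of a subdivision of $T$ with at most $Cn$ simplices. So its exterior has a triangulation with at most $Cn$ tetrahedra. By straightening (\cite{Th2}, Chapter 6), the volume is at most $Cn$.

4) Put a torus $\Sigma$ of type $K$ into normal position. The companion torus is incompressible in the exterior of $K$, so by (N) it is also isotopic to a normal torus in $T$. Proposition 5, Lemma 6 and Proposition 1 give $W(L)\le Cn\le CW(\Sigma)$.

It remains to count. If $W(K)\le w$, we may take $n\le Cw$. Up to similarity, $T$ is determined by a rooted tree with at most $n$ leaves in which every inner vertex has eight children. There are at most $C^n$ such trees. As in Lemma 6, the link $\bigcup K_i$ is determined by the choice of one of a bounded number of models in each tetrahedron. Its components have at most $C^n$ orientations. These data determine $K$, which gives the upper bound. The lower bound follows from 1), because the number of knots with at most $N$ crossings grows at least exponentially in $N$ (\cite{ES}).

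This proves the theorem.

{\bf Examples.}

1) The $(2,p)$ torus knots have bridge number $2$. By Theorem 2 their energy is $\asymp p$.

2) The $(p,p+1)$ torus knot has crossing number $p^2-1$ (\cite{Mu}). It is realised by a curve of unit thickness and length $O(p^{3/2})$ (\cite{CKS}). The tube of radius $1/2$ about this curve has energy $O(p^{3/2})$. Hence the energy of this knot is $\asymp p^{3/2}$, and the exponent $3/4$ in Theorem 2 is sharp.

3) For alternating knots, Theorems 1 and 2 give $\ball(K)\asymp\Cr(K)$. This is the order of growth predicted by the conjecture $\ball(K)=4\,\Cr(K)$ of \cite{RR}.

Tubes show that $W(K)$ is at most a constant times the ropelength of $K$. So, up to constants, Theorem 2 contains the lower bounds for ropelength of Buck and Simon (\cite{BS}) and of Diao (\cite{Di}).

\bc
{\bf \S 7. The higher integrals and two problems}
\ec

Write a torus conformally as ${\bf C}/\Gamma$, with the metric $e^{2u}|dz|^2$. Its potential is $U=He^u/2$, and its Dirac equation is
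$$
\partial\psi_1=U\psi_2,\qquad\bar\partial\psi_2=-U\psi_1 .
$$
The mNV integrals come from the formal Floquet solution $\psi=e^{\lambda z+h\bar z}(\phi_1,\phi_2)$ (\cite{GS}). Here $\phi_1$, $\phi_2$ and $h=\sum h_j\lambda^{-j}$ are series in $\lambda^{-1}$, determined recursively by
\be
\phi_1=(\lambda+\partial)^{-1}(U\phi_2),\quad
h=-\langle U\phi_1\rangle,\quad
\phi_2=1-\bar\partial^{-1}(U\phi_1+h\phi_2).
\tag{7.1}
\ee
The brackets denote the mean over the torus, and $\bar\partial^{-1}$ acts on functions of mean zero.

The coefficient $h_1=-\langle U^2\rangle$ is proportional to $W$, and $I_n$ is $h_{2n+1}$. Other normalisations change $I_n$ by a nonzero factor depending on $\Gamma$ and by a polynomial in the preceding coefficients. The next theorem covers all of them.

{\bf Theorem 3.}
{\sl Let $\Sigma$ be a torus, $n\ge1$ and $\zeta\in{\bf C}$. There are tori converging to $\Sigma$ in $C^2$, with converging conformal coordinates, for which $h_j\to h_j(\Sigma)$ for $j\le2n$ and $h_{2n+1}\to h_{2n+1}(\Sigma)+\zeta$. Consequently $c_n(K)=0$ for every knot $K$ and every $n\ge1$.}

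Proof of Theorem 3.

By (7.1), each $h_j$ is a finite sum of translation-invariant multilinear expressions in $U$. They are built from products, means, $\partial$ and $\bar\partial^{-1}$. An expression of degree $2m$ contains $j-m$ operators $\partial$. Hence
\be
h_{2n+1}=(-1)^{n+1}\langle(\partial^nU)^2\rangle+\dots,
\tag{7.2}
\ee
where the omitted terms contain at most $2n-1$ operators $\partial$. The same is true of all terms of $h_j$ for $j\le2n$.

Integrating by parts, we may assume that in these terms one factor carries at most $n$ derivatives and each of the others at most $n-1$. The operator $\bar\partial^{-1}$ is bounded on continuous functions and depends continuously on the lattice. So these terms converge along any sequence of potentials which is bounded in $C^n$ and converges in $C^{n-1}$, provided that the lattices converge.

Let $\nu$ be the unit normal of $\Sigma$. Put $\vartheta={\rm Re}(\xi z)$, where $\xi$ belongs to the lattice for which $\cos\vartheta$ is $\Gamma$-periodic. Let $\xi\to\infty$ so that $\xi/|\xi|$ tends to a given unit complex number $\omega$. For a fixed real $t$, displace $\Sigma$ by
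$$
t\,|\xi|^{-n-2}\cos\vartheta\cdot\nu .
$$
The displaced tori converge to $\Sigma$ in $C^2$, and their metrics converge in $C^{n+1,1/2}$. By the Schauder estimates for the Beltrami equation, their conformal coordinates can be chosen to converge to $z$ in $C^{n+2}$. The formula for the mean curvature of a normal graph gives, for a suitable orientation of $\nu$,
$$
U_\xi=U+\frac t4\,|\xi|^{-n}e^{-u}\cos\vartheta+o(1)\quad\mbox{in }C^n .
$$
Thus $U_\xi$ is bounded in $C^n$ and converges to $U$ in $C^{n-1}$. Its $n$-th derivative in the new conformal coordinate is, uniformly,
$$
\partial^nU+\frac t4\left(\frac\omega2\right)^ne^{-u}\cos\left(\vartheta+\frac{\pi n}2\right)+o(1).
$$
So the first term of (7.2) changes in the limit by
$$
(-1)^{n+1}2^{-2n-5}\,t^2\omega^{2n}\langle e^{-2u}\rangle ,
$$
and all the other terms are unchanged. A suitable choice of $t$ and $\omega$ makes this number equal to $\zeta$. The displaced tori are eventually isotopic to $\Sigma$, so we can make $I_n$ tend to zero within a knot type.

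This proves the theorem.

The genus enters the proof of Theorem 1 through the identity $\int|A|^2d\sigma=4W$. For genus $g$ the right-hand side acquires the term $8\pi(g-1)$, and our argument gives no bound independent of $g$. This suggests

{\bf Problem 1.}
{\sl Let a closed surface $\Sigma$ of any genus lie in a solid torus with nontrivial core $K$, whose boundary is incompressible in the complement of $\Sigma$. Is $W(\Sigma)\ge c\cdot\ball(K)$, with $c$ independent of the genus?}

Theorem 1 says that necklaces are optimal up to a bounded factor. It does not say whether one can use balls of equal radii. Hence we pose

{\bf Problem 2.}
{\sl Is the ropelength of a knot at most a constant times $W(K)$?}

\end{document}
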